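# Complete band geometry from occupation correlations in embedded quench dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic lattices are naturally prepared in Fock states and read out through site occupations. A recent proposal combines these resources with a flat-band bath to obtain the Brillouin-zone average of the quantum distance in one dimension. Here we show that the same preparation and readout determine the whole geometry of a band, in any dimension. We attach three auxiliary modes to each site, with static couplings that do not depend on the Bloch states. This bath projects onto any flat band without distorting it, exponentially fast if the band is isolated, and supplies a local phase reference. Late-time pair correlations then oscillate with a lag equal to the Bargmann phase of a triangle of sites. Their area-weighted sum has a quantized amplitude, which gives the Chern number with its sign. We prove that the occupation statistics fix the band projector up to gauge, and hence the momentum-resolved quantum distance, metric, and Berry curvature. Pair correlations suffice for generic flat bands, while mean occupations can fail. For dispersive bands, causality obstructs such a filter, but on-site pulses give the same invariants exactly.

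*Introduction.—* The quantum geometry of a band is the momentum dependence of its projector $P(\mathbf k)$. It includes the metric $g_{ij}=\frac12{\rm Tr}\,\partial_iP\,\partial_jP$ [1], which controls flat-band superfluidity [2], and the Berry curvature $\Omega_{ij}=i\,{\rm Tr}\,P[\partial_iP,\partial_jP]$. Established probes use momentum-resolved tomography [3], applied forces [4,5], periodic driving [6], or phase-sensitive spectroscopy [7].

Komissarov, Sheehy, and Chakraborty [8] proposed a probe that needs only Fock states and site-resolved imaging. They embed a one-dimensional flat-band lattice in a two-dimensional bath, which carries away the dispersive states. A density wave of commensurate wavevector $q$ then retains the imbalance

$$I_\infty(q)\simeq\int_k|\langle u(k)|u(k+q)\rangle|^2 ,\tag{1}$$

where $\int_k$ is the zone average. The relation is approximate because the bath renormalizes the flat band. Reference [8] removes this effect at weak coupling, or with a bath attached to sites that the compact localized states avoid.

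The same average is encoded in the static structure factor [9] and in dephased resistances [10]. Occupation snapshots can also retain a quantitative signature of the Chern number [11]. However, an average does not locate the geometry within the zone. Moreover, the occupation statistics of a filled band, and those of the ideal filter of Ref. [8], are unchanged by $P\to P^*$, which reverses the Chern number.

In this work we remove these restrictions. We first give one static embedding for which Eq. (1) is an equality for every flat band, in every dimension. We then consider two particles released at sites $x,z$ and detected at $x,y$. For three distinct sites, the exchange part $K_{xyz}$ of this probability approaches

$$K_{xyz}(t)\to\frac{\eta}{64}\,{\rm Re}\Big[\Big(e^{-i\omega t}+\tfrac12P_{xx}\Big)T_{xyz}\Big],\qquad T_{xyz}=P_{xy}P_{yz}P_{zx}.\tag{2}$$

Here $\eta=1$ for bosons, $\eta=-1$ for fermions, and $\omega$ is a frequency set by the bath. The correlation therefore measures the complex Bargmann invariant $T_{xyz}$ [12]. For an isolated band in two dimensions, summing over $x$ in the unit cell at the origin gives

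$$A(t)\equiv\sum_{x\in0}\sum_{y,z}(\mathbf R_y\times\mathbf R_z)\,K_{xyz}(t)\to\frac{\eta\,C}{128\pi}\,\sin\omega t ,\tag{3}$$

where $C=2\pi\int_k\Omega_{12}$ is the Chern number. Finally, we show that the occupation statistics of an isolated nondegenerate band determine $P(\mathbf k)$ itself, up to constant orbital phases and the origin of $\mathbf k$. With on-site pulses, this holds for dispersive bands too.

Several ingredients are borrowed. The filter adapts velocity-selective coherent population trapping [13]. Two-particle interference [14] is known to determine a linear network up to phases and complex conjugation [15]. The Chern number is a known sum of triple products [16], and cycle products classify Gram matrices up to gauge [17]. Our contribution is to make these products, with their orientation, exact observables of an on-site quench.

Below we construct the filter and derive the exact imbalance. We then turn to pair correlations, to the reconstruction of $P(\mathbf k)$, and to dispersive bands. The longer derivations are in the End Matter and the Supplementary information (SI).

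*Dark-state spectral filtering.—* Consider noninteracting particles on sites $x=(\mathbf R_x,a)$, with $\mathbf R_x\in\mathbb Z^d$ and $N$ orbitals $a$ per cell. The hopping matrix $H$ is translation invariant, with finite range or exponential decay. It has a $\nu$-fold degenerate flat band at $E=0$, with projector

$$P_{xy}=\int_ke^{i\mathbf k\cdot(\mathbf R_x-\mathbf R_y)}P_{ab}(\mathbf k),$$

where $a$ and $b$ are the orbitals of $x$ and $y$.

To each lattice mode $\hat c_x$ we attach a lossy mode $\hat\ell_x$ and a dimer $\hat p_x,\hat p'_x$. None of these hop between sites. With $\hat s=(\hat p+\hat p')/\sqrt2$ and $\hat r=(\hat p-\hat p')/\sqrt2$, the embedded Hamiltonian is

$$\hat H_{\rm emb}=\sum_{x,y}H_{xy}\hat c_x^\dagger\hat c_y+\sum_x\Big[J\big(\hat\ell_x^\dagger\hat c_x+\hat\ell_x^\dagger\hat s_x+{\rm H.c.}\big)-i\gamma\,\hat\ell_x^\dagger\hat\ell_x+\omega\,\hat r_x^\dagger\hat r_x\Big].\tag{4}$$

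The $r$ modes decouple. Since the on-site terms are the same everywhere, an eigenstate of $H$ with energy $E$ mixes only with its own copies in the $\ell$ and $s$ layers. In the basis $(c,\ell,s)$ it evolves under

$$h(E)=\begin{pmatrix}E&J&0\\J&-i\gamma&J\\0&J&0\end{pmatrix}.\tag{5}$$

For $E\neq0$ every eigenvector of $h$ decays. For $E=0$ the vector $(1,0,-1)/\sqrt2$ is dark, and it is the same for all flat-band states. The single-particle propagators within the $c$ layer and within the $p$ layer therefore approach

$$U^c(t)\to\tfrac12P,\qquad U^p(t)\to\tfrac12e^{-i\omega t}+\tfrac14P .\tag{6}$$

The oscillating term comes from $r$ and is our phase reference.

Suppose the rest of the spectrum lies in $\Delta\le|E|\le\Lambda$, and choose $J=\gamma=\sqrt{\Delta\Lambda}$. We show in SI Sec. I that both errors in Eq. (6) are bounded in operator norm by

$$\epsilon(t)=2^{1/2-t/(4\tau)},\qquad\tau=8\Lambda^{1/2}\Delta^{-3/2},\tag{7}$$

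independently of system size. If the flat band touches another band, Eq. (6) still holds as a strong limit. If the band is instead spread over $|E|\le W$, the error is at most $\epsilon(t)+Wt$.

*Exact density imbalance.—* Let $w_{xy}=|U_{xy}|^2$ be the probability of going from $y$ to $x$. In the $c$ layer, fill all orbitals of the cells in a sublattice of $\mathbb Z^d$ on which $e^{i\mathbf q\cdot\mathbf R}=1$. The imbalance of Ref. [8] is then

$$I(\mathbf q,t)=\frac{\sum_{y\in0}\sum_xe^{i\mathbf q\cdot\mathbf R_x}w_{xy}}{\sum_{y\in0}\sum_xw_{xy}}\ \to\ \frac1\nu\int_k{\rm Tr}\big[P(\mathbf k)P(\mathbf k+\mathbf q)\big].\tag{8}$$

For an isolated band the error is at most $16N\epsilon(t)/\nu$ (SI Sec. II). Random initial patterns give $w_{xy}$ directly (End Matter), so one data set covers all $\mathbf q$, commensurate or not.

For the stub lattice with equal hoppings, Eq. (8) gives the intrinsic value $I_\infty(\pi)=1-4/(3\sqrt5)\approx0.404$, where the Lieb bath gives $0.395$ [8]. It applies equally to the kagome lattice, whose flat band has weight on every site.

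*Pair beats and the Chern number.—* We now prepare and detect particles in the $p$ layer. The probability of finding particles from $x,z$ at $x,y$ is $|U_{xx}U_{yz}+\eta U_{xz}U_{yx}|^2$. Subtracting the measured single-particle terms $w_{xx}w_{yz}+w_{xz}w_{yx}$ leaves

$$K_{xyz}=2\eta\,{\rm Re}\big[U_{xx}\,U^*_{yx}\,U_{yz}\,U^*_{xz}\big].\tag{9}$$

Inserting Eq. (6) gives Eq. (2). The reference enters only through $U_{xx}$, so the oscillating part is $(\eta/64)|T_{xyz}|\cos(\omega t-\arg T_{xyz})$. Four times spaced by a quarter period determine $T_{xyz}$. Triple products with repeated indices involve only $P_{xx}$ and $|P_{xy}|^2$, which the mean occupations provide.

For an isolated band, a Fourier transform gives the three-state generalization of Eq. (1),

$$\sum_{x\in0}\sum_{y,z}e^{i\mathbf q\cdot\mathbf R_y-i\mathbf q'\cdot\mathbf R_z}\,T_{xyz}=\int_k{\rm Tr}\big[P(\mathbf k+\mathbf q)P(\mathbf k)P(\mathbf k+\mathbf q')\big].\tag{10}$$

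Its mixed derivative at $\mathbf q=\mathbf q'=0$ is the full geometric tensor,

$$\sum_{x\in0}\sum_{y,z}R_{y,i}R_{z,j}\,T_{xyz}=\int_k\Big(g_{ij}+\frac i2\Omega_{ij}\Big).\tag{11}$$

Since $T_{xzy}=T_{xyz}^*$, the sum $\sum_{y,z}(\mathbf R_y\times\mathbf R_z)T_{xyz}$ is imaginary for each $x$. By Eq. (11), its total over a cell is $iC/2\pi$. The static term of Eq. (2) thus drops out, and Eq. (3) follows.

An isolated, exactly flat band with finite-range hopping has $C=0$ [18]. Nonzero values in Eq. (3) arise for rapidly decaying hopping [19], and for narrow bands within the error stated above. General Chern bands are treated below.

*Momentum-resolved geometry.—* Multiplying all modes at site $x$ by $e^{i(\mathbf k_0\cdot\mathbf R_x+\theta_a)}$ changes no Fock state and no occupation. The orbital phases $\theta_a$ and the origin $\mathbf k_0$ are therefore unobservable. We now show that everything else can be recovered.

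Discard orbitals on which the band has no weight. Suppose that for some site $o$ in cell $0$,

$$\psi_y\equiv P_{yo}\neq0\quad\text{for all }y.\tag{12}$$

The data themselves test this condition. It holds for the stub lattice and for generic projectors (SI Sec. III).

Choose $\mathbf k_0$ and $\theta_a$ so that $\psi$ is positive in cell $0$ and at the translates $o+\mathbf e_j$. Translation invariance gives $T_{o,o+\mathbf e_j,y}=\psi_{o+\mathbf e_j}^*\psi_{y-\mathbf e_j}^*\psi_y$. Hence

$$\arg\psi_y=\arg\psi_{y-\mathbf e_j}+\arg T_{o,o+\mathbf e_j,y},\qquad P_{yz}=\frac{T_{oyz}}{\psi_y^*\psi_z}.\tag{13}$$

The moduli $|\psi_y|$ come from mean occupations. The first relation, analogous to bispectral phase recovery [20], then fixes every $\psi_y$, and the second gives all of $P$. Pair correlations thus yield $g_{ij}(\mathbf k)$, $\Omega_{ij}(\mathbf k)$, and the distance between any two Bloch states.

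When Eq. (12) fails, higher correlations take over. We prove in SI Sec. III that the full late-time statistics always determine $P$ up to site-dependent phases. For an isolated nondegenerate band, these phases reduce to $\mathbf k_0$ and $\theta_a$.

Some condition like Eq. (12) is necessary. For every $m$, we construct two finite-range flat bands with different metrics whose correlations agree up to order $m$. The case $m=1$ shows that mean occupations cannot give the momentum-resolved metric in general.

*Dispersive bands.—* Call an embedding *site-uniform* if it adds finitely many modes per site, with on-site couplings and losses that are identical on all sites and may depend on time. If the target band and at least one other band disperse, no such embedding has a propagator converging to a nonzero multiple of $P$. The obstruction is causality (SI Sec. IV).

Correlations avoid this obstruction, because a conjugated amplitude runs backward in time. Let $V(t)=e^{-iHt}$. Using on-site pulses, we build a version of the cyclic interferometer of Ref. [21] whose arms pass through the lattice. With at most $m$ particles it measures

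$$V(t_1)_{x_1x_2}V(t_2)_{x_2x_3}\cdots V(t_m)_{x_mx_1}\tag{14}$$

for times of either sign, without reversing $H$.

For any isolated band, choose a smooth compactly supported function $\chi(E)=\int dt\,\tilde\chi(t)e^{-iEt}$ equal to $1$ on the band and $0$ on the remaining spectrum. Then $P=\int dt\,\tilde\chi(t)V(t)$. Sampling the times with weight $|\tilde\chi|$, as in Ref. [22], turns Eq. (14) into an unbiased, finite-variance estimator of any cycle product of $P$. The reconstruction above then applies unchanged.

Two particles already give the quantum distance in Eq. (8). They also give the Chern number:

$$C=\pi\,{\rm Im}\int ds\,\rho(s)\int dt\,\tilde\chi(t)\sum_{x\in0}\sum_{y,z}(\mathbf R_y\times\mathbf R_z)\,V(s)_{xy}V(-s)_{yz}V(t)_{zx}.\tag{15}$$

Here $\rho$ is any smooth, rapidly decaying probability density whose Fourier transform vanishes at frequencies of magnitude $\Delta$ or more, and $\Delta$ is the gap separating the band from the rest of the spectrum.

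*Conclusion.—* We have shown that Fock-state preparation and occupation readout give access to all gauge-invariant geometry of an isolated band. For flat bands a static on-site bath is enough. It makes the imbalance relation of Ref. [8] exact in any dimension and converts the Chern number into the amplitude of a correlation beat. For dispersive bands, on-site pulses replace the filter. Only the energy window of the band needs to be known in advance.

Our results assume noninteracting particles and uniform on-site couplings, and the pulsed scheme assumes that hopping is negligible during the pulses. The prefactor in Eq. (2) is small, so many images are needed, although their number does not grow with system size. Equation (13) also amplifies noise where $\psi_y$ is small, whereas Eqs. (3), (10), and (11) involve no such division. We have not optimized the constants.

## End Matter

*Occupation correlations.—* The loss in Eq. (4) corresponds to Lindblad operators $\sqrt{2\gamma}\,\hat\ell_x$, that is, to a linear coupling to empty reservoirs. In normally ordered averages, an annihilation operator $\hat b_x(t)$ of the measured layer can therefore be replaced by $\sum_yU_{xy}\hat b_y$. No postselection or small-$\gamma$ assumption is involved.

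Let the sites in a set $S$ be singly occupied, and let $X=(x_1,\dots,x_m)$. Then

$$\hat b_{x_1}(t)\cdots\hat b_{x_m}(t)|S\rangle=\sum_{Y\subset S,\ |Y|=m}\pm D(X,Y)\,|S\setminus Y\rangle .$$

Here $D(X,Y)$ is the permanent (bosons) or determinant (fermions) of the submatrix of $U$ with rows $X$ and columns $Y$. The states on the right are orthonormal, so

$$\langle{:}\,\hat n_{x_1}\cdots\hat n_{x_m}{:}\rangle=\sum_{Y\subset S,\ |Y|=m}|D(X,Y)|^2 .\tag{16}$$

Preparing $S=Y$ measures one term. Alternatively, fill each site independently with probability $1/2$, and record $\sigma_y=\pm1$ for filled or empty. The indicator of $Y'\subset S$ is $\prod_{y\in Y'}(1+\sigma_y)/2$. For distinct $x_j$, averaging over patterns therefore gives

$$|D(X,Y)|^2=2^m\,\overline{\prod_{y\in Y}\sigma_y\ \langle\hat n_{x_1}\cdots\hat n_{x_m}\rangle}.\tag{17}$$

One ensemble of images supplies all the quantities at a given time.

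By the Cauchy–Schwarz inequality, Eq. (16) is at most $m!\prod_j\sum_y|U_{x_jy}|^2\le m!$. Each estimator in Eq. (17) thus has a variance bounded in terms of $m$ alone, and reaches accuracy $\delta$ after $O(\delta^{-2})$ images.

## Supplementary information

We first bound the convergence of the filter, then derive the momentum-space identities and their finite-time errors. Next we prove the reconstruction results and their limits. We end with dispersive bands.

### I. Convergence of the dark-state filter

#### Lifetime of the dispersive states

If $h(E)v=\lambda v$, then ${\rm Im}\,\lambda\,\|v\|^2=-\gamma|v_\ell|^2$. If $v_\ell=0$, the three rows of Eq. (5) give $v_c=-v_s\ne0$ and $\lambda=E=0$. For $E\neq0$ all eigenvalues therefore lie in the open lower half-plane.

The matrix $M=\int_0^\infty e^{ih^\dagger t}e^{-iht}dt$ is then the unique solution of $i(h^\dagger M-Mh)=-1$. In components,

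$$2J\,{\rm Im}M_{12}=-1,\qquad 2J\,{\rm Im}M_{23}=1,\qquad 2\gamma M_{22}=3,\qquad EM_{13}=J(M_{12}-M_{23}),$$

$$(E+i\gamma)M_{12}=J(M_{11}+M_{13}-M_{22}),\qquad i\gamma M_{23}=J(M_{22}-M_{13}-M_{33}).$$

The solution is

$$M_{12}=\frac{E^2-2J^2}{2JE\gamma}-\frac i{2J},\qquad M_{23}=\frac J{E\gamma}+\frac i{2J},\qquad M_{13}=\frac{E^2-4J^2}{2E^2\gamma}-\frac iE,$$

$$M_{11}=\frac{\gamma^2+E^2}{2J^2\gamma}+\frac{2J^2}{E^2\gamma},\qquad M_{22}=\frac3{2\gamma},\qquad M_{33}=\frac1\gamma+\frac\gamma{2J^2}+\frac{2J^2}{E^2\gamma}.$$

Hence

$${\rm Tr}\,M=\frac1\gamma\Big(\frac52+\frac{\gamma^2}{J^2}+\frac{E^2}{2J^2}+\frac{4J^2}{E^2}\Big).\tag{S1}$$

For $J=\gamma=\sqrt{\Delta\Lambda}$ and $\Delta\le|E|\le\Lambda$, this is at most $(7/2+9\Lambda/2\Delta)/\sqrt{\Delta\Lambda}\le\tau$.

At $E=0$, the dark vector is annihilated by both $h$ and $h^\dagger$. Its orthogonal complement is an invariant two-level system with coupling $\sqrt2J$. There the same equation gives ${\rm Tr}\,M=2/\gamma+\gamma/(4J^2)\le\tau$.

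The norm never grows under $e^{-iht}$. On every decaying block, therefore,

$$t\,\|e^{-iht}v\|^2\le\langle v|M|v\rangle\le\tau\|v\|^2 .$$

The squared norm at least halves in each interval of length $2\tau$, so $\|e^{-iht}\|\le\epsilon(t)$. The spectral theorem for $H$ now gives Eqs. (6) and (7), using $U^p=\frac12(e^{-i\omega t}+U^s)$ and $U^s\to P/2$.

#### Touching bands and narrow bands

Without a gap, fix any $J,\gamma>0$. The matrix elements of $e^{-ih(E)t}$ are bounded by one and converge for each $E$. Dominated convergence in the spectral measure of $H$ gives Eq. (6) as a strong limit, for both $U$ and $U^\dagger$. This is enough for Eqs. (2) and (8).

For a narrow band, Duhamel's formula gives $\|e^{-ih(E)t}-e^{-ih(0)t}\|\le|E|t$. This adds at most $Wt$ to the error.

### II. Relation between correlations, Bargmann invariants, and the Chern number

#### Momentum-space identities

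The kernel $e^{-i\mathbf q\cdot(\mathbf R_x-\mathbf R_y)}P_{xy}$ has Bloch matrix $P(\mathbf k+\mathbf q)$. The trace of a periodic operator over one cell is $\int_k{\rm Tr}$ of its Bloch matrix. Applied to a product of three kernels, these facts give Eq. (10). Applied to two, they give

$$\sum_{y\in0}\sum_xe^{i\mathbf q\cdot\mathbf R_x}|P_{xy}|^2=\int_k{\rm Tr}\big[P(\mathbf k)P(\mathbf k+\mathbf q)\big].$$

This equals $\nu$ at $\mathbf q=0$, which proves Eq. (8).

For an isolated band, $P(\mathbf k)$ is analytic and $P_{xy}$ decays exponentially, so Eq. (10) may be differentiated. Equation (11) follows from ${\rm Tr}[\partial_iP\,P\,\partial_jP]=g_{ij}+\frac i2\Omega_{ij}$.

#### Finite-time errors

The numerator and denominator of Eq. (8) are sums of $N$ diagonal elements of $U^\dagger QU$, with $Q$ a diagonal unitary. Each sum differs from its limit by at most $2N\epsilon$. The limiting denominator is $\nu/4$ and $|I|\le1$, so the error in $I$ is at most $16N\epsilon/\nu$.

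Restrict Eq. (3) to cells whose coordinates are at most $L$ in magnitude, and let $X_1,X_2$ be the position operators truncated to this window. By Eq. (9),

$$A_L=2\eta\,{\rm Re}\sum_{x\in0}U_{xx}\big(U^\dagger X_1UX_2U^\dagger-U^\dagger X_2UX_1U^\dagger\big)_{xx}.$$

Each term has four factors of $U$ or $U^\dagger$, with $\|U\|\le1$ and $\|X_i\|\le L$. So $A_L$ is within $16NL^2\epsilon$ of its late-time form. That form converges to the right side of Eq. (3) exponentially in $L$. The limit in Eq. (3) is meant in this order, and a finite window and a finite time suffice to identify the integer $C$.

### III. Reconstruction of the band projector

#### When pair correlations suffice

The flat-band vector of the stub lattice on sublattices $(A,B,C)$ is proportional to $(0,-t_y,t_x(1+e^{-ik}))$ [8]. For $t_xt_y\ne0$, the Fourier coefficients of $1/(t_y^2+2t_x^2+2t_x^2\cos k)$ are $f_R=f_0(-\lambda)^{|R|}$ with $0<\lambda<1$. Taking $o=(0,B)$ gives

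$$\psi_{(R,B)}=t_y^2f_R,\qquad\psi_{(R,C)}=-t_xt_y(f_R+f_{R-1}).$$

Neither vanishes, so Eq. (12) holds.

For genericity, fix $\mu>0$ and $0<\nu<N$. Consider the complete metric space of rank-$\nu$ projectors with finite norm $\sum_{\mathbf R}e^{\mu|\mathbf R|}\|P_{\mathbf R}\|$, where $P_{\mathbf R}$ are the Fourier coefficients. For $y=(\mathbf R,a)$ and $o=(0,b)$, the condition $P_{yo}\ne0$ is open.

Suppose $P_{yo}$ vanished on a neighborhood of some $P$. Conjugate $P(\mathbf k)$ by $e^{i\kappa G(\mathbf k)}$, with $G$ a Hermitian trigonometric polynomial, and differentiate at $\kappa=0$:

$$\int_ke^{i\mathbf k\cdot\mathbf R}\,{\rm Tr}\big(G\,[P,|b\rangle\langle a|]\big)=0 .$$

By linearity this extends to non-Hermitian $G$, so $P(\mathbf k)$ commutes with $|b\rangle\langle a|$. The same holds for $OP(\mathbf k)O^\dagger$ with $O$ a constant unitary near the identity, and then for every $O$ by analyticity. Thus $|b\rangle\langle a|$ commutes with all rank-$\nu$ projectors and must be a multiple of the identity, which is false.

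Each condition $P_{yo}\ne0$ is therefore open and dense. By Baire's theorem, Eq. (12) holds on a dense $G_\delta$ set.

#### Arbitrary flat bands

Mean occupations give $P_{xx}$ and $|P_{xy}|$. They thus give the graph whose edges are the pairs $x\ne y$ with $P_{xy}\neq0$. Let $x_1,\dots,x_m$ be a chordless cycle of this graph, with $m\ge3$, and put $\Pi=P_{x_1x_2}\cdots P_{x_mx_1}$.

In the $p$ layer, use inputs $x_2,\dots,x_m$ and outputs $x_1,\dots,x_{m-1}$. The particle found at $x_1$ must come from $x_2$ or $x_m$. In the first case, every $x_j$ is forced to receive the particle from $x_{j+1}$. In the second, the interior particles permute among themselves. With $\zeta=e^{-i\omega t}$, the late-time amplitude is

$$D=4^{1-m}P_{x_1x_2}\cdots P_{x_{m-1}x_m}+\tfrac14\eta^m P_{x_1x_m}D_0(\zeta).\tag{S2}$$

Here $D_0$ is the permanent or determinant of the tridiagonal block of $U^p$ on $x_2,\dots,x_{m-1}$. It depends only on the known $P_{xx}$ and $|P_{xy}|^2$, and it is a polynomial in $\zeta$ with leading term $(\zeta/2)^{m-2}$.

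The squared moduli of both terms in Eq. (S2) are known. Subtracting them from $|D|^2$ leaves $2\eta^m4^{-m}\,{\rm Re}[\Pi D_0^*]$. The coefficient of $\zeta^{2-m}$ in this expression is $\eta^m4^{-m}2^{2-m}\,\Pi$, so $\Pi$ is measured.

A chord $xy$ splits a cycle into two shorter cycles, whose products multiply to $|P_{xy}|^2\,\Pi$. By induction, all cycle products are determined.

If $P'$ produces the same data, the phases $P'_{xy}/P_{xy}$ multiply to one around every cycle. Integrating them along a spanning tree of each component, as in Ref. [17], gives

$$P'_{xy}=\Theta_xP_{xy}\Theta_y^*,\qquad|\Theta_x|=1 .\tag{S3}$$

Now let the band be isolated and nondegenerate. Take a connected component of the graph, and let $\Gamma$ be the group of translations preserving it. Both $P$ and $P'$ are periodic, so for $\mathbf R\in\Gamma$ the ratio $\Theta_{x+\mathbf R}/\Theta_x$ is constant along edges. It defines a character of $\Gamma$, which extends to a character $e^{i\mathbf k_0\cdot\mathbf R}$ of $\mathbb Z^d$.

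Two sites of the component on the same orbital differ by an element of $\Gamma$. Hence $\Theta_x=e^{i(\mathbf k_0\cdot\mathbf R_x+\theta_a)}$ on the component. By periodicity, this choice of $\Theta$ also satisfies Eq. (S3) on every translate of the component.

These translates cover all retained orbitals. Indeed, $|P_{ab}(\mathbf k)|^2=P_{aa}(\mathbf k)P_{bb}(\mathbf k)$ is a product of analytic functions that do not vanish identically. We conclude that

$$P'_{ab}(\mathbf k)=e^{i(\theta_a-\theta_b)}P_{ab}(\mathbf k-\mathbf k_0).$$

#### No fixed order suffices for all bands

Fix $m$ and an odd integer $l>4m$. Let $\pi(k)$ be the two-level projector with Bloch vector $(\sin k\cos k,\ \sin^2k,\ \cos k)$. Its harmonics have order at most two, and its metric is $g_1(k)=(1+\sin^2k)/4$. Define

$$P_\theta(k)=\pi(k)\otimes\pi(lk+\theta),\qquad H_\theta=\Delta(1-P_\theta).$$

This is a finite-range model with a nondegenerate flat band of metric $g_1(k)+l^2g_1(lk+\theta)$. The maximum of the metric is $(1+l^2)/2$ for $\theta=0$ and is strictly smaller for $\theta=\pi/2$. No shift of $k$ relates the two.

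In any site-uniform embedding, every propagator is a function of $H_\theta$. It therefore equals $\alpha+\beta P_\theta$, with $\alpha,\beta$ independent of $\theta$. Each hop of $P_\theta$ has a unique decomposition $R=R_1+lR_2$ with $|R_1|,|R_2|\le2$, and depends on $\theta$ only through the factor $e^{-i\theta R_2}$.

A term of $|D(X,Y)|^2$ compares two sets of at most $m$ hops with equal total displacement. Their totals of $R_1$ differ by a multiple of $l$, and by at most $4m<l$, so they are equal. Their totals of $R_2$ are then equal too, and $\theta$ cancels. By Eq. (16), all correlations up to order $m$ are independent of $\theta$.

### IV. Quench dynamics of dispersive bands

#### Absence of a projecting filter

A site-uniform embedding has propagators $f(H)$, where $f(E)$ is a matrix element of the evolution of the on-site modes with energy $E$ on the mode $c$. The function $f$ is entire. For ${\rm Im}\,E\le0$, the imaginary part only adds loss, so $|f|\le1$ there.

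Suppose $\|f(H)-bP\|\le\delta<1$ with $|b|\le1$. Then $|f-b|\le\delta$ on an interval inside the target band, and $|f|\le\delta$ on an interval inside another dispersive band.

Fix $z$ in the lower half-plane, and let $\mu_1,\mu_2>0$ be the harmonic measures of these intervals seen from $z$. The Poisson bound for the subharmonic functions $\log|f-b|$ and $\log|f|$ gives $|f(z)-b|\le2\delta^{\mu_1}$ and $|f(z)|\le\delta^{\mu_2}$. Therefore

$$|b|\le2\delta^{\mu_1}+\delta^{\mu_2},$$

and $b$ must vanish as $\delta\to0$.

#### Cyclic interferometer

Give every site $2n$ port modes and $2n$ arm modes, none of which hop. Even ports are inputs and odd ports are outputs. Arm $j$ joins ports $j$ and $j+1$ modulo $2n$. The same sequence acts on all sites:

1. Split each input equally between its two arms.
2. Swap each arm in turn into the empty $c$ layer for a time $t_j\ge0$, and swap it back.
3. Apply a phase $\varphi$ to arm 1, then combine the two arms of each output on a balanced splitter.

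Arm $j$ contributes the propagator $V(t_j)/2$. Prepare one particle in each even port $j$ at site $x_j$, and detect one in each odd port $j$ at site $x_j$. The particles must use either all odd arms or all even arms. The $\varphi$-dependent part of the coincidence probability is

$$2\eta^{n-1}4^{-n}\,{\rm Re}\Big[e^{i\varphi}\,V(t_1)_{x_1x_2}V(-t_2)_{x_2x_3}\cdots V(-t_{2n})_{x_{2n}x_1}\Big].\tag{S4}$$

Four values of $\varphi$ give the complex product.

To obtain Eq. (14) with arbitrary signs, insert $V(0)_{xx}=1$ between cyclically adjacent factors of equal sign. This produces an alternating product with $n\le m$. In particular, $n\le2$ for two factors, and $n=2$ for three factors whose signs are not all equal.

Since $\tilde\chi$ is integrable, sampling the times gives each cycle product of $P$ with variance at most a constant, depending on $m$, times $\|\tilde\chi\|_1^{2m}$. These products imply Eq. (S3), and the argument that follows it does not use flatness.

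#### Chern number from pairs

The times $(s,-s,t)$ in Eq. (15) have mixed signs, so two particles suffice. All sums and integrals converge absolutely, because $\mathbf k$-derivatives of $V$ grow polynomially in time while $\rho$ and $\tilde\chi$ decay faster than any power.

The $t$ integral replaces $V(t)$ by $P$. As in Eq. (11), the remaining spatial sum is

$$\mathcal A(s)=\int_k\varepsilon_{ij}\,{\rm Tr}\big[(\partial_iV)V^\dagger\,\partial_jP\big],\qquad V=V(s),$$

with $\varepsilon_{ij}$ the antisymmetric symbol. The matrix $\partial_jP$ only connects the band to its complement. So only the interband part $[P,[P,(\partial_iV)V^\dagger]]$ contributes to the trace.

Differentiating $PV=VP$ gives

$$[P,(\partial_iV)V^\dagger]=V(\partial_iP)V^\dagger-\partial_iP .$$

Every matrix element of $V(\partial_iP)V^\dagger$ oscillates in $s$ at a frequency of magnitude at least $\Delta$, so its average over $\rho$ vanishes. It follows that

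$$\int ds\,\rho(s)\,\mathcal A(s)=-\int_k\varepsilon_{ij}\,{\rm Tr}\big([P,\partial_iP]\,\partial_jP\big)=-2\int_k{\rm Tr}\,P[\partial_1P,\partial_2P]=\frac{iC}{\pi},$$

which is Eq. (15).
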